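\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\1}{\mathbf{1}}
\let\phi\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Super-linear spreading in the local bistable cane toads equation:\\ an explicit sub-solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouin and Henderson showed that solutions of the local cane toads equation spread at least like $t^{3/2}$ even when the non-linearity is bistable. We give a short and elementary proof of their theorem. It rests on one explicit sub-solution, a logistic function of a quadratic polynomial in self-similar variables, which is checked by differentiation. No auxiliary boundary value problem, regularity estimate or limiting argument is needed. All constants are explicit and independent of the height of the level set.
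\end{abstract}

\noindent{\bf Key-Words:} Cane toads equation, Allee effect, front acceleration, sub-solutions\\
\noindent{\bf AMS Class. No:} 35K57, 35B40, 35Q92

\section{Introduction}

\subsection{The biological model}

The cane toads front in Australia has been speeding up for decades, and the animals that reach a new site first are those best built for dispersal~\cite{Phillips}. B\'enichou, Calvez, Meunier and Voituriez~\cite{Benichou} modeled this with a population structured by a position $x\in\R$ and a motility $\theta\in\Theta:=[\uth,\infty)$, where $\uth>0$. An individual diffuses in space with diffusivity $\theta$, and mutations act as a diffusion in $\theta$.

For Fisher-KPP growth, spreading of order $t^{3/2}$ was predicted in~\cite{BCMetal}. It was proved by Berestycki, Mouhot and Raoul~\cite{BMR} and by Bouin, Henderson and Ryzhik~\cite{BHR}. Henderson, Perthame and Souganidis~\cite{HPS} later treated more general diffusivities, again with Fisher-KPP growth.

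\subsection{Motivation}

An Allee effect penalizes small populations, and it can suppress the acceleration caused by heavy tails or by fractional diffusion~\cite{Alfaro,GuiHuan,MRS}. Bouin and Henderson~\cite{BH} discovered that the cane toads equation is different: the rate $t^{3/2}$ survives a bistable non-linearity.

Their proof, the only one we know of, moves a sub-solution through the phase plane. That sub-solution is glued from the solutions of two non-linear parabolic problems, one on an ellipse and one on an annulus, and the normal derivatives of the two pieces must be ordered along the seam. To obtain this ordering they study steady states on large domains, prove uniqueness for their half-plane limits by the sliding method, and show that the parabolic solutions stay close to the steady states uniformly in time. Our purpose is to replace all of these steps by a formula.

\subsection{Main results}

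Let $f:[0,1]\to\R$ be Lipschitz continuous, with $f(0)=f(1)=0$ and
\begin{equation}\label{eq:f}
	f(u)\ \geq\ g(u):=u(u-\alpha)(1-u)\qquad\text{for some }\alpha\in(0,\tfrac12).
\end{equation}
Writing $L=\theta\partial_x^2+\partial_\theta^2$, we consider
\begin{equation}\label{eq:bistable}
	\begin{cases}
		u_t=Lu+f(u), &t>0,\ (x,\theta)\in\R\times\Theta,\\
		u_\theta(t,x,\uth)=0,\qquad &t>0,\ x\in\R,\\
		u(0,\cdot)=u_0, &\text{where }\ \1_{\R^-\times[\uth,(1+\lambda)\uth]}\leq u_0\leq 1.
	\end{cases}
\end{equation}
As usual, the solution takes values in $[0,1]$ and is classical for $t>0$. Its limit values at a point $(0,x,\theta)$ lie between the lower and upper limits of $u_0$ at $(x,\theta)$. In particular, $u$ is continuous up to $t=0$ wherever $u_0$ is continuous.

Throughout the paper, we fix the constants
\begin{equation}\label{eq:constants}
	\eps=\frac{1-2\alpha}{12},\qquad h_0=2\uth+\frac{3}{\eps^2},\qquad
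	\lambda_0=\frac{2h_0}{\uth},\qquad \gamma=\eps^{3/2}.
\end{equation}
Thus $\lambda_0$ depends only on $\alpha$ and $\uth$, and $\gamma$ only on $\alpha$.

\begin{thm}\label{thm:main}
Let $\lambda\geq\lambda_0$. Then, for every $m\in(0,1)$,
\begin{equation}\label{eq:main}
	\liminf_{t\to\infty}\ \frac{\sup\{x:\ \exists\,\theta\in\Theta,\ u(t,x,\theta)\geq m\}}{t^{3/2}}\ \geq\ \gamma.
\end{equation}
The same bound holds with $u(t,x,\theta)=m$ in place of $u(t,x,\theta)\geq m$, provided that the far right is not already invaded, in the sense that
\begin{equation}\label{eq:front}
	\text{for all large $t$, there are points with arbitrarily large $x$ at which $u(t,x,\theta)\leq m$.}
\end{equation}
Condition~\eqref{eq:front} holds whenever $u_0\to0$ as $x\to+\infty$, locally uniformly in $\theta$.
\end{thm}

This is Theorem~1.1 of~\cite{BH}, with explicit constants. The statement there is written for the set $\{u=m\}$, and its proof establishes~\eqref{eq:main}. Passing from one to the other requires a tacit condition such as~\eqref{eq:front}, since $u_0\equiv1$ is admissible and makes $\{u=m\}$ empty. We write suprema so as not to presuppose that they are attained.

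\subsection{Strategy of the proof: a quadratic phase}

Let $\sigma(s)=e^s/(1+e^s)$. Up to scaling, this is Huxley's explicit travelling wave for the cubic $g$; see~\cite{McKean}. For a smooth phase $\psi(t,x,\theta)$, set $G=\theta\psi_x^2+\psi_\theta^2$. Since $\sigma'=\sigma(1-\sigma)$, the function $v=\sigma(\psi)$ satisfies
\begin{equation}\label{eq:idea}
	v_t-Lv-g(v)=\sigma'(\psi)\Big[\psi_t-L\psi+\big(\sigma(\psi)-\tfrac12\big)(2G-1)-\big(\tfrac12-\alpha\big)\Big].
\end{equation}
The last term in the bracket is a negative constant. It absorbs $\psi_t-L\psi$ if the phase moves slowly and has small second derivatives.

The usual way to handle the remaining product is to cancel it, by building $\psi$ from a distance function so that $2G=1$. However, only its sign matters. It is enough that $2G\leq1$ where $\psi>0$ and that $2G\geq1$ where $\psi<0$, and \emph{a paraboloid has this property}. Indeed, in the Euclidean plane,
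\[
	\psi(z)=\frac{R^2-|z|^2}{\sqrt8\,R}\qquad\text{satisfies}\qquad 2|\nabla\psi|^2-1=\frac{|z|^2-R^2}{R^2},\qquad -\Delta\psi=\frac{\sqrt2}{R}.
\]
A single smooth formula then describes both the top and the foot of the bump, and there is nothing to glue.

We center such a paraboloid at a trait $h(t)$ that grows linearly, measure $x$ in units of $\sqrt{h}$, and take $R=\eps h$. The diffusivity is nearly constant across the bump, which can therefore travel in $x$ at a speed of order $\sqrt h$. This gives the rate $t^{3/2}$. Since $R$ grows, the height of the bump tends to $1$, so the same sub-solution serves for every $m$. Finally, we lower $\sigma$ slightly to make the bump negative on the boundary of an ellipse.

\subsection{Comments}

Moving a sub-solution on an ellipse of aspect ratio $\sqrt{\theta}$ is the strategy of~\cite{BHR,BH}, and the self-similar scaling comes from~\cite{BCMetal}. Expanding sub-solutions with compact support go back to Aronson and Weinberger~\cite{AW}, and lowered wave profiles to Fife and McLeod~\cite{FM}. Changes of unknown such as the one in~\eqref{eq:idea} are standard for bistable fronts; see Barles, Bronsard and Souganidis~\cite{BBS}. What we add is the growing quadratic phase, together with the sign observation above.

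The proof also shows that $u$ tends to $1$ exponentially fast along the path of the bump. The bound~\eqref{eq:main} does not use the boundary condition, and it needs $u_0=1$ only near one ellipse, so it applies to compactly supported data too. As in~\cite{BH}, the constant $\gamma$ is not meant to be sharp.

\subsection*{Outline of the article}

Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from a pointwise lower bound. Section~\ref{sec:sub} defines the sub-solution and proves that bound, using a differential inequality that is checked in Section~\ref{sec:ineq}. Section~\ref{sec:decay} serves only to verify~\eqref{eq:front} for decaying data.

\section{The acceleration - proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use a single trajectory $t\mapsto(X(t),h(t))$, defined for all $t\geq0$ by
\[
	h(t)=h_0+\eps t,\qquad X(t)=h(t)^{3/2}-2h_0^{3/2}.
\]

\begin{prop}\label{prop:lower}
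If $\lambda\geq\lambda_0$, then $u(t,x,h(t))\geq 1-2e^{-\eps^2t/3}$ for all $t>0$ and $x\leq X(t)$.
\end{prop}

\begin{lem}\label{lem:decay}
Suppose that $u_0\to0$ as $x\to+\infty$, locally uniformly in $\theta$. Then $u(t,x,\theta_1)\to0$ as $x\to+\infty$, for each $t>0$ and $\theta_1>\uth$.
\end{lem}

These are proved in Sections~\ref{sec:sub} and~\ref{sec:decay}, respectively.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By Proposition~\ref{prop:lower}, $u(t,X(t),h(t))>m$ for all large $t$. Since $X(t)/t^{3/2}\to\eps^{3/2}=\gamma$, this gives~\eqref{eq:main}. Under~\eqref{eq:front}, for large $t$ the continuous function $u(t,\cdot)$ also takes a value at most $m$ on the connected set $[X(t),\infty)\times\Theta$. It therefore takes the value $m$ there, which gives the bound for $\{u=m\}$. The last assertion follows from Lemma~\ref{lem:decay}.
\end{proof}

\section{The sub-solution $w$ along the trajectory}\label{sec:sub}

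Fix any $x_0\leq-2h_0^{3/2}$. Define moving coordinates $(y,\eta)$ and a moving ellipse by
\begin{equation}\label{eq:coords}
	x-x_0=h(t)^{3/2}(1+\eps y),\qquad \theta=h(t)(1+\eps\eta),\qquad
	\cE_t=\{(x,\theta):\ y^2+\eta^2\leq2\}.
\end{equation}
The sub-solution is
\begin{equation}\label{eq:w}
	w=\phi(\psi),\qquad\text{where}\qquad
	\phi(s)=\frac{e^s-\eps}{e^s+1},\qquad
	\psi=\frac{\eps h(t)}{\sqrt8}\,\big(1-y^2-\eta^2\big).
\end{equation}
It is a smooth function of $(t,x,\theta)$. Below, the polynomial $g$ is regarded as defined on all of $\R$.

\begin{lem}\label{lem:sub}
For all $t\geq0$, we have $w_t-Lw<g(w)$ on $\cE_t$.
\end{lem}

We prove this in the next section, and first use it to compare $w$ with $u$.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:lower}}]
Since $\eps<1/12$, both $1+\eps y$ and $1+\eps\eta$ lie in $(\frac12,2)$ on $\cE_t$. Hence $\theta>h_0/2>\uth$ on $\cE_t$, and the ellipse never meets the boundary of $\R\times\Theta$.

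On $\cE_0$ we also have $x<0$ and $\theta<2h_0\leq\lambda\uth$. So $u_0=1$ near $\cE_0$, whereas $w<1$. On $\partial\cE_t$ we have $\psi=-\eps h/\sqrt8<-1/\eps$, because $h>3/\eps^2$. So $e^\psi<\eps$, and $w<0\leq u$ there.

We claim that $u>w$ on $\cE_t$ for all $t\geq0$. Otherwise, there is a first time $t$ at which $u-w$ vanishes at some point of $\cE_t$. By the above, $t>0$ and this point is interior to $\cE_t$. At this point $u=w$, $(u-w)_t\leq0$ and $L(u-w)\geq0$. Lemma~\ref{lem:sub} then gives
\[
	f(u)=u_t-Lu\leq w_t-Lw<g(w)=g(u),
\]
which contradicts~\eqref{eq:f}. This proves the claim.

At the center $y=\eta=0$, we have $\psi=\eps h/\sqrt8\geq\eps^2t/3$. Since $\phi(s)\geq1-2e^{-s}$, we obtain
\[
	u\big(t,\,x_0+h(t)^{3/2},\,h(t)\big)\geq1-2e^{-\eps^2t/3}.
\]
As $x_0\leq-2h_0^{3/2}$ is arbitrary, the proposition follows.
\end{proof}

\section{The differential inequality: Proof of Lemma~\ref{lem:sub}}\label{sec:ineq}

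\begin{proof}[{\bf Proof of Lemma~\ref{lem:sub}}]
We begin with the profile. From $\phi=\sigma-\eps(1-\sigma)$ and $\sigma'=\sigma(1-\sigma)$, we get
\[
	\phi'=(1+\eps)\sigma(1-\sigma)=\sigma(1-\phi)>0,\qquad \phi''=(1-2\sigma)\phi'.
\]
Moreover $\phi\leq\sigma$ and $\phi^2\geq\sigma^2-2\eps\sigma$, so that
\[
	g(\phi)=(\phi^2-\alpha\phi)(1-\phi)\geq(\sigma-\alpha-2\eps)\,\sigma(1-\phi)=(\sigma-\alpha-2\eps)\,\phi'.
\]
Recall that $G=\theta\psi_x^2+\psi_\theta^2$ and $\frac12-\alpha=6\eps$. Since $w_t-Lw=\phi'(\psi)(\psi_t-L\psi)-\phi''(\psi)G$, we find
\begin{equation}\label{eq:key}
	\frac{w_t-Lw-g(w)}{\phi'(\psi)}\ \leq\ \psi_t-L\psi+\big(\sigma(\psi)-\tfrac12\big)(2G-1)-4\eps.
\end{equation}
We now bound the first three terms on the right, using $y^2+\eta^2\leq2$, $\eps<1/12$ and $h>3/\eps^2$.

\medskip
\noindent\emph{The time derivative.} By~\eqref{eq:coords}, $y_t=-3(1+\eps y)/(2h)$ and $\eta_t=-(1+\eps\eta)/h$. With the Cauchy-Schwarz inequality, this gives
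\begin{equation}\label{eq:one}
	\psi_t=\frac{\eps}{\sqrt8}\Big(3y+2\eta+\eps\big(1+2y^2+\eta^2\big)\Big)
	\leq\frac{\eps}{\sqrt8}\Big(\sqrt{26}+\frac5{12}\Big)<2\eps.
\end{equation}

\noindent\emph{The diffusion.} We have $\psi_x=-y/\sqrt{2h}$ and $\psi_\theta=-\eta/\sqrt2$. Differentiating once more,
\begin{equation}\label{eq:two}
	-L\psi=\frac{2+\eps\eta}{\sqrt2\,\eps h}<\frac{3}{\eps h}<\eps.
\end{equation}

\noindent\emph{The gradient term.} The same formulas give $2G-1=(y^2+\eta^2-1)+\eps\eta y^2$. Now $\sigma(\psi)-\frac12$ has the sign of $\psi$, which is opposite to that of $y^2+\eta^2-1$. Since also $|\sigma-\frac12|\leq\frac12$, $|y|\leq\sqrt2$ and $|y\eta|\leq1$,
\begin{equation}\label{eq:three}
	\big(\sigma(\psi)-\tfrac12\big)(2G-1)\leq\frac\eps2\,|\eta|\,y^2<\eps.
\end{equation}

By~\eqref{eq:one}--\eqref{eq:three}, the right-hand side of~\eqref{eq:key} is negative.
\end{proof}

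\section{Decay ahead of the front: Proof of Lemma~\ref{lem:decay}}\label{sec:decay}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:decay}}]
Let $K$ be a Lipschitz constant of $f$, so that $f(u)\leq Ku$, and let $C=K+2\theta_1+4$. For $\kappa>0$ and $x_1\in\R$, set
\[
	\overline u=\kappa e^{Ct}q,\qquad q=1+(x-x_1)^2+(\theta-\theta_1)^2.
\]
Since $Lq=2\theta+2\leq(2\theta_1+3)q$, we have $\overline u_t-L\overline u>K\overline u$. Outside the disc of radius $\kappa^{-1/2}$ centered at $(x_1,\theta_1)$, we have $\overline u>1\geq u$ at all times. If $x_1$ is large, then $u_0\leq\kappa/2$ near this disc, so $u<\overline u$ everywhere for small times.

Suppose that $\overline u-u$ vanishes at some first time. This cannot happen on $\{\theta=\uth\}$, where $(\overline u-u)_\theta<0$ rules out a minimum. At an interior point, it would give $f(u)=u_t-Lu\geq\overline u_t-L\overline u>Ku$, which is also impossible. Hence $u(t,x_1,\theta_1)<\kappa e^{Ct}$ for all large $x_1$. Since $\kappa$ is arbitrary, the lemma follows.
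\end{proof}

\begin{thebibliography}{99}

\bibitem{Alfaro}
M.~Alfaro.
Slowing Allee effect vs.\ accelerating heavy tails in monostable reaction diffusion equations.
arXiv:1505.04626.

\bibitem{AW}
D.~G. Aronson and H.~F. Weinberger.
Multidimensional nonlinear diffusion arising in population genetics.
{\em Adv. Math.}, 30:33--76, 1978.

\bibitem{BBS}
G.~Barles, L.~Bronsard, and P.~E. Souganidis.
Front propagation for reaction-diffusion equations of bistable type.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 9(5):479--496, 1992.

\bibitem{Benichou}
O.~B\'enichou, V.~Calvez, N.~Meunier, and R.~Voituriez.
Front acceleration by dynamic selection in Fisher population waves.
{\em Phys. Rev. E}, 86:041908, 2012.

\bibitem{BMR}
N.~Berestycki, C.~Mouhot, and G.~Raoul.
Existence of self-accelerating fronts for a non-local reaction-diffusion equations.
arXiv:1512.00903.

\bibitem{BCMetal}
E.~Bouin, V.~Calvez, N.~Meunier, S.~Mirrahimi, B.~Perthame, G.~Raoul, and R.~Voituriez.
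Invasion fronts with variable motility: phenotype selection, spatial sorting and wave acceleration.
{\em C. R. Math. Acad. Sci. Paris}, 350:761--766, 2012.

\bibitem{BH}
E.~Bouin and C.~Henderson.
Super-linear spreading in local bistable cane toads equations.
{\em Nonlinearity}, 30(4):1356--1375, 2017. Our discussion refers to the version arXiv:1604.00237.

\bibitem{BHR}
E.~Bouin, C.~Henderson, and L.~Ryzhik.
Super-linear spreading in local and non-local cane toads equations.
{\em J. Math. Pures Appl.}, 108(5):724--750, 2017.

\bibitem{FM}
P.~C. Fife and J.~B. McLeod.
The approach of solutions of nonlinear diffusion equations to travelling front solutions.
{\em Arch. Ration. Mech. Anal.}, 65:335--361, 1977.

\bibitem{GuiHuan}
C.~Gui and T.~Huan.
Traveling wave solutions to some reaction diffusion equations with fractional Laplacians.
{\em Calc. Var. Partial Differential Equations}, 54:251--273, 2015.

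\bibitem{HPS}
C.~Henderson, B.~Perthame, and P.~E. Souganidis.
Super-linear propagation for a general, local cane toads model.
{\em Interfaces Free Bound.}, 20(4):483--509, 2018.

\bibitem{McKean}
H.~P. McKean.
Nagumo's equation.
{\em Adv. Math.}, 4:209--223, 1970.

\bibitem{MRS}
A.~Mellet, J.-M. Roquejoffre, and Y.~Sire.
Existence and asymptotics of fronts in non local combustion models.
{\em Commun. Math. Sci.}, 12:1--11, 2014.

\bibitem{Phillips}
B.~L. Phillips, G.~P. Brown, J.~K. Webb, and R.~Shine.
Invasion and the evolution of speed in toads.
{\em Nature}, 439:803, 2006.

\end{thebibliography}

\end{document}
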